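# Exact spectrum and longest-lived state of a one-dimensional Bose gas under measurement backaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Bose gas with two-body loss, conditioned on no loss occurring, has been predicted to approach a critical state with two independent exponents. The prediction assumes that the slowest-decaying states are those of a non-Hermitian Tomonaga-Luttinger liquid. We prove this spectral statement for the microscopic Hamiltonian. It holds at every repulsion, up to a measurement strength that is independent of the particle number and whose ratio to the repulsion diverges at strong coupling. The proof rests on two new results: the Bethe states are complete in an explicit region of complex couplings, and the ground state of the repulsive gas has the smallest local pair correlation of all eigenstates. We also obtain the complex Luttinger parameter exactly, including at arbitrarily strong measurement.

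## I. Introduction

A continuously monitored quantum gas evolves under a non-Hermitian Hamiltonian as long as the detector stays silent. Ashida, Furukawa, and Ueda [1] applied this description to the Lieb-Liniger gas [2] with two-body loss. They continued the weak- and strong-coupling forms of the Tomonaga-Luttinger liquid (TLL) Hamiltonian [3] to a complex interaction. The ground state of this quadratic theory outlives its phonon excitations, and its density and phase correlations have different exponents $K_\phi$ and $K_\theta$.

Non-Hermitian TLLs have since been studied by finite-size scaling in the XXZ chain [4] and in inverse-square models [5]. For the contact gas, Dürr *et al.* [6] had already solved the complex Bethe equations numerically and at large coupling, where they found that low-lying excited states decay faster than the ground state. They explicitly left completeness open, and recent work on the two-component gas still assumes it [7]. Exceptional points do occur at some complex couplings, even for two particles [8].

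The central assumption of Ref. [1] has thus remained unproved. Post-selection orders states by decay rate, so a low-energy theory cannot exclude a highly excited state that outlives the ground state. Ordinary perturbation theory cannot exclude it either, because the non-Hermitian term is extensive.

In this paper we control the whole spectrum. Let $c=u-i\eta$ be the dimensionless coupling, with $u$ the repulsion and $\eta$ the measurement strength, and define

$$
\mathcal R_1=\{u>0,\ |\eta|<u\sinh(u/2)\},\qquad
\mathcal R_2=\{u\ge0,\ \eta\ge0,\ |c|\ge8\}.
$$

We prove the following.

1. In $\mathcal R_1$, the Bethe states form a Riesz basis for every particle number $N$. There are no other eigenvalues and no exceptional points.
2. For every $u>0$ there is an $N$-independent $\eta_*(u)>0$, with $\eta_*(u)/u\to\infty$ as $u\to\infty$, with this property: for $0<\eta\le\eta_*(u)$, the ground state and its Galilean boosts outlive all other eigenstates. The states whose excess decay rate is $O(1/N)$ are precisely the phonon states.
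3. In $\mathcal R_1\cup\mathcal R_2$, the phonon states have the non-Hermitian TLL spectrum, with an exactly determined complex parameter $K$.

Only the final step from $K$ to correlation exponents relies on bosonization, as it does in Ref. [1].

Section II introduces the model. Section III proves completeness, and Sec. IV identifies the longest-lived state. Section V derives the TLL spectrum and the exponents. Section VI discusses experimental parameters, and Sec. VII concludes.

## II. Effective non-Hermitian Hamiltonian

### A. Model

We consider $N\ge2$ bosons on a ring and set $\hbar=2m=\rho_0=1$, so that the length is $L=N$. The post-selected dynamics is generated by

$$
\hat H_{\rm eff}=-\sum_j\partial_{x_j}^2+2c\sum_{j>l}\delta(x_j-x_l),\tag{1}
$$

defined through its sectorial quadratic form. The ratio $\eta/u$ equals the ratio $a_i/a_r$ of the inelastic and elastic scattering lengths.

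For a vector $f$ we write $f_{jl}=f_j-f_l$. The Bethe equations are [2,6]

$$
k_j+\frac1N\sum_l\vartheta(k_{jl})=P_j,\qquad
\vartheta(k)=2\arctan\frac kc,\qquad
\vartheta'(k)=\frac1{c+ik}+\frac1{c-ik},\tag{2}
$$

where $P_j=2\pi I_j/N$ and $I_1<\dots<I_N$ lie in $\mathbb Z+(N-1)/2$. Distinct $P_j$ force distinct $k_j$. Each solution gives an eigenfunction with $E_I=\sum_jk_j^2$. For $x_1<\dots<x_N$ it reads

$$
\Psi_I(x)=\sum_{\sigma}\operatorname{sgn}\sigma\,
\exp\Big[i\sum_jk_{\sigma j}x_j+\frac i2\sum_{j>l}\vartheta(k_{\sigma j}-k_{\sigma l})\Big].\tag{3}
$$

The ground-state branch has $I_j=j-(N+1)/2$ and eigenvalue $E_g$. A common shift of the $P_j$ shifts all $k_j$ equally, so

$$
E_I=E_g+\frac1N\Big(\sum_jP_j\Big)^2+D_\mu(c),\qquad
\mu_n=I_{n+1}-I_n-1\ge0.\tag{4}
$$

Here $D_\mu$ depends on $I$ only through $\mu_1,\dots,\mu_{N-1}$. The excess decay rate of the state is $-\operatorname{Im}D_\mu$. The states with $\mu=0$ are the Galilean boosts of the ground state, and they share its decay rate exactly. We measure the size of an excitation by

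$$
M=\sum_n\mu_n\frac{n(N-n)}N\ \ge\ \frac12\sum_n\mu_n .
$$

### B. Gaudin matrix and interpolation between states

The Jacobian of Eq. (2) is $G=1+\mathcal L$, where $(\mathcal Lf)_j=\sum_lw_{jl}f_{jl}$ and $w_{jl}=\vartheta'(k_{jl})/N$. If all $\operatorname{Re}w_{jl}\ge0$, then

$$
\operatorname{Re}(f^*\!\cdot Gf)=\|f\|^2+\sum_{j>l}\operatorname{Re}w_{jl}\,|f_{jl}|^2\ge\|f\|^2.\tag{5}
$$

This is the complex form of Yang and Yang's convexity argument [9]. It gives $\|G^{-1}\|\le1$ and $|\det G|\ge1$. On any convex set where it holds, integration along a segment shows that two solutions obey

$$
\|k-k'\|\le\|P-P'\|.\tag{6}
$$

Subtracting two of the equations (2) gives

$$
P_{jl}=\int_{k_l}^{k_j}\xi(k)\,dk,\qquad
\xi(k)=1+\frac1N\sum_l\vartheta'(k-k_l).\tag{7}
$$

To compare states, we let $P$ vary continuously along the path

$$
P_{n+1,n}(\tau)=\frac{2\pi}N(1+\tau\mu_n),\qquad \sum_jP_j=0,\qquad 0\le\tau\le1 .
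$$

We write $P^0_{jl}=2\pi(j-l)/N$ for the initial values and $[F(P)]_{jl}=F(P_{jl}(1))-F(P^0_{jl})$. Define

$$
V=G^{-1}k,\qquad A=k-V=\mathcal LV .
$$

Since $dk=G^{-1}dP$, $G$ is symmetric, and $\sum_jV_j=0$,

$$
D_\mu=2\int V\cdot dP=\frac2N\sum_{j>l}\int V_{jl}\,dP_{jl}.\tag{8}
$$

Finally, $\sum_{l\le n<j}P^0_{jl}=\pi n(N-n)$ gives

$$
\frac1N\sum_{j>l}P^0_{jl}\big(P_{jl}(\tau)-P^0_{jl}\big)=\frac{2\pi^2\tau M}N.\tag{9}
$$

## III. Completeness at complex coupling

### A. Location of the Bethe roots

Let $c\in\mathcal R_1$, which means $\omega\equiv2\operatorname{arsinh}(|\eta|/u)<u$. In the strip $|\operatorname{Im}k|<u$ we have $\operatorname{Re}(c\pm ik)>0$, and hence $\operatorname{Re}\vartheta'>0$. By Eq. (6), there is at most one solution with all $|\operatorname{Im}k_{jl}|<u$.

For $k=p+iq$ in this strip,

$$
\tanh\operatorname{Im}\vartheta(k)=\frac{2(\eta p+uq)}{|c|^2+|k|^2}.\tag{10}
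$$

If $q\ge0$, the right-hand side is at least $-|\eta|/|c|$, so $\operatorname{Im}\vartheta\ge-\omega/2$. Applying this to the root with the largest imaginary part, Eq. (2) gives $\operatorname{Im}k_j\le\omega/2$. The lowest root is treated symmetrically. Together with Eq. (7) and $\operatorname{Re}\xi\ge1$, this gives

$$
|\operatorname{Im}k_{jl}|\le\omega,\qquad |k_{jl}|\le|P_{jl}|.\tag{11}
$$

Moreover, $\vartheta$ is bounded on $|\operatorname{Im}k|\le\omega$. Hence $|k_j-P_j|\le C$, uniformly in $P$ and locally uniformly in $c$.

Now replace $P$ by $tP$ and start from $k=0$ at $t=0$. The set of $t\in[0,1]$ admitting a solution in the strip is open by Eq. (5) and closed by the bounds just obtained. A unique solution therefore exists for every real $P$. By the implicit function theorem it is analytic in $c\in\mathcal R_1$.

### B. Basis property

Let $(f,g)=\int fg$ over the ordered sector, and let $\tilde\Psi_I$ be Eq. (3) with $k\to-k$. For real $c>0$, $\tilde\Psi_I=\Psi_I^*$, and the $\Psi_I$ form an orthogonal basis [10] with squared norms $\mathcal N_I=L^N\det G$ [11]. That is,

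$$
(\tilde\Psi_J,\Psi_I)=\mathcal N_I\delta_{IJ},\qquad
\sum_I\frac{(g,\Psi_I)(\tilde\Psi_I,f)}{\mathcal N_I}=(g,f).\tag{12}
$$

We continue these identities in $c$. A related continuation was used on the infinite line in Ref. [12].

Fix $N$ and a compact subset of $\mathcal R_1$. The amplitudes in Eq. (3) are bounded uniformly in $I$. Expanding $e^{i(k-P)_\sigma\cdot x}$ in powers of $x$ gives

$$
|(g,e^{\pm ik_\sigma\cdot x})|\le\sum_{\nu\in\mathbb N^N}\frac{C^{|\nu|}}{\nu!}\,\big|(x^\nu g,e^{\pm iP_\sigma\cdot x})\big|.
$$

The right-hand side is independent of $c$. By Bessel's inequality on $[0,L]^N$, its $\ell^2$ norm over $I$ is at most $L^{N/2}e^{CNL}\|g\|$. Since $|\mathcal N_I|\ge L^N$, the series in Eq. (12) converges locally uniformly. Both identities therefore hold throughout $\mathcal R_1$.

They state that the bounded maps $(a_I)\mapsto\sum_Ia_I\Psi_I$ and $f\mapsto(\tilde\Psi_I,f)/\mathcal N_I$ are mutually inverse. Thus the $\Psi_I$ form a Riesz basis in which $\hat H_{\rm eff}$ is diagonal. This proves result 1.

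## IV. Longest-lived state

We now prove that for $0<\eta\le\eta_*(u)$, all $N$, and all $\mu$,

$$
\operatorname{Re}D_\mu\ge\kappa\,\frac MN,\qquad
-\operatorname{Im}D_\mu\ge\kappa\,\eta\,\min\Big(\frac MN,1\Big),\tag{13}
$$

where $\kappa>0$ depends only on $u$. We first bound the decay rate to first order in $\eta$, and then control the higher orders uniformly in $N$ and $\mu$.

### A. An inequality for the pair correlation

In this subsection and the next, $c=u>0$. With $\beta=u/(u+2)$, we claim that

$$
\partial_cD_\mu\ \ge\ \frac{4\beta^4}N\sum_{j>l}\Big[\frac{P^2}{u^2+P^2}\Big]_{jl}.\tag{14}
$$

By the Hellmann-Feynman theorem, $\partial_cE_I=Ng_2$, where $g_2$ is the local pair correlation. Equation (14) thus shows that the ground state and its boosts minimize $g_2$ among the Bethe states.

We begin with a standard positivity argument. The matrix $\mathcal L$ annihilates constants, so it induces a matrix $\hat{\mathcal L}$ on the increments $f_{n+1,n}$, with positive eigenvalues. For the step vector $f_j=\mathbf 1_{j>n}$,

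$$
(\mathcal Lf)_j=-\sum_{l>n}w_{jl}\quad(j\le n),\qquad
(\mathcal Lf)_j=\sum_{l\le n}w_{jl}\quad(j>n).
$$

The roots are ordered and $w_{jl}$ decreases with $|k_{jl}|$. The off-diagonal entries of $\hat{\mathcal L}$ are therefore nonpositive, and its diagonal entries are at most $2/u$. For $z>0$, the matrix $(z+\hat{\mathcal L})^{-1}=\int_0^\infty e^{-t(z+\hat{\mathcal L})}dt$ consequently has nonnegative entries. In other words, $(z+\mathcal L)^{-1}$ preserves nondecreasing vectors.

If $Gf=h$ with $h$ nondecreasing, dropping the off-diagonal terms gives $(1+2/u)f_{n+1,n}\ge h_{n+1,n}$. Also $1\le\xi\le1/\beta$ on the real axis. Along our path, for $j>l$, we obtain

$$
r_{jl}\equiv\frac{V_{jl}}{k_{jl}}\ge\beta,\qquad
dk_{jl}\ge\beta\,dP_{jl},\qquad
\beta P_{jl}\le k_{jl}\le P_{jl}.\tag{15}
$$

Write $f\succeq0$ if $f\cdot h\ge0$ for every nondecreasing $h$. Equivalently, $\sum_jf_j=0$ and $S_nf\equiv\sum_{j>n}f_j\ge0$ for all $n$. Because $\mathcal L$ is symmetric, $(z+\mathcal L)^{-1}$ preserves this relation as well.

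Differentiating Eq. (2) at fixed $P$ gives $c\,\partial_ck=G^{-1}\mathcal Lk=A$. Hence

$$
\partial_cE=\frac2c\,\Phi,\qquad \Phi=k\cdot k-k\cdot G^{-1}k .
$$

Along the path, $d\Phi=2A\cdot dk+\sum_{j>l}V_{jl}^2\,dw_{jl}$. Introducing $B_j=\sum_{l\ne j}w_{jl}k_{jl}r_{jl}^2$, we can write this as

$$
d\Phi=2(A-B)\cdot dk+\frac{4c^3}N\sum_{j>l}\frac{k_{jl}\,r_{jl}^2\,dk_{jl}}{(c^2+k_{jl}^2)^2}.\tag{16}
$$

We show next that $A-B\succeq0$, so that the first term is nonnegative. Inserting Eq. (15) into the second term and integrating then yields Eq. (14).

### B. Three-body identities

The pair contributions to $A-B$ are proportional to $r_{jl}(1-r_{jl})$, and we have no bound $r_{jl}\le1$. We therefore group terms into triples of roots, as is done for inverse-square models [13].

For symmetric pair functions $a_{jl}$ and $b_{jl}$, define

$$
\Sigma_n(a,b)=\sum_{l\le n<j}w_{jl}\,a_{jl}\,(F_j-F_l),\qquad
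F_j=\sum_{i\ne j}w_{ji}k_{ji}b_{ji}.
$$

The choices $b=1,\ r,\ r^2$ give $F=\mathcal Lk,\ A,\ B$. Using $k_{jl}(1-r_{jl})=A_{jl}$, we find

$$
S_n\mathcal L^2k=\Sigma_n(1,1),\qquad
S_n(A-B)=\Sigma_n(r,r),\qquad
S_n\mathcal LB=\Sigma_n(1,r^2).\tag{17}
$$

The terms of $\Sigma_n$ involving only two roots are $2w_{jl}^2k_{jl}a_{jl}b_{jl}$. Every other term belongs to a triple with one root on one side of the cut at $n$ and two on the other. By reflection it suffices to consider $l<i\le n<j$.

Label the three pairs by their lengths $p=k_{ji}$, $q=k_{il}$, and $s=p+q$. The triple contributes

$$
w_pa_p(w_ssb_s-w_qqb_q)+w_sa_s(w_ppb_p+w_qqb_q)=\frac N{2c}\,w_pw_qw_s\,T(a,b),
$$

where

$$
T(a,b)=(c^2+q^2)(s\,a_pb_s+p\,a_sb_p)-q\,b_q\big[(c^2+s^2)a_p-(c^2+p^2)a_s\big].
$$

Since $r$ is a difference quotient, $qr_q=sr_s-pr_p$. Substitution gives

$$
\begin{aligned}
T(1,1)&=c^2(s+p),\\
T(r,r)&=c^2(sr_s^2+pr_p^2)+sp\,(r_p-r_s)(sr_p-pr_s),\\
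T(1,r^2)&=c^2(sr_s^2+pr_p^2)+sp\,(r_p-r_s)\big[(s-3p)r_p+(3s-p)r_s\big].
\end{aligned}
$$

The last two expressions combine into a sum of squares:

$$
4T(r,r)-T(1,r^2)=3c^2(sr_s^2+pr_p^2)+3sp(s+p)(r_p-r_s)^2 .\tag{18}
$$

The two-root terms of $\Sigma_n(1,1)$ and of $4\Sigma_n(r,r)-\Sigma_n(1,r^2)$ are also nonnegative. Equation (17) therefore gives

$$
\mathcal L^2k\succeq0,\qquad 4(A-B)-\mathcal LB\succeq0 .
$$

The first relation implies $\mathcal LA=G^{-1}\mathcal L^2k\succeq0$. Adding this to the second gives $(4+\mathcal L)(A-B)\succeq0$, and hence $A-B\succeq0$. This completes the proof of Eq. (14).

### C. Uniform estimates at complex coupling

Let $c$ range over a set $\mathcal C$ of one of two kinds:

- a closed disc in $\mathcal R_1$ centered on the real axis;
- a wedge $|\eta|\le\Lambda'u$, $u\ge4\operatorname{arsinh}\Lambda'$, with $\Lambda'>0$.

In this subsection, constants $C$ depend only on $\mathcal C$.

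In both cases $u$ and $(u-\omega)/u$ are bounded away from zero, and $|c|\le Cu$. For $|\operatorname{Im}k|\le\omega$ it follows that $|c\pm ik|\ge(u+|k|)/C$, and so

$$
|\vartheta|\le C,\qquad
|\vartheta'|\le\frac{Cu}{(u+|k|)^2},\qquad
|\vartheta''|\le\frac{Cu}{(u+|k|)^3}.\tag{19}
$$

In particular, $|(\mathcal Lk)_j|\le C$. From $GA=\mathcal Lk$ and Eq. (5), we get $N^{-1}\sum_l|A_l|\le C$. The same equation says that $A_j$ is the value at $k=k_j$ of

$$
\mathcal A(k)=\frac1{N\xi(k)}\sum_l\vartheta'(k-k_l)\,(k-k_l+A_l).
$$

On the convex hull of the roots $|\xi|\ge1$, so Eq. (19) gives $|\mathcal A|\le C$ and $|\mathcal A'|\le C/u$. The same two bounds hold for $N^{-1}\sum_l\vartheta(k-k_l)$, whose value at $k_j$ is $P_j-k_j$. With Eq. (11), we conclude that for $j>l$

$$
|k_{jl}-P_{jl}|+|V_{jl}-P_{jl}|\le\frac{CP_{jl}}{u+P_{jl}}.\tag{20}
$$

Next, Eq. (2) and $V=k-\mathcal LV$ give

$$
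V_j=P_j-\frac1N\sum_lR_{jl},\qquad R_{jl}=\vartheta(k_{jl})+\vartheta'(k_{jl})V_{jl}.
$$

By Eqs. (19) and (20), $R_{jl}$ differs from $(P\vartheta(P))'$ at $P=P_{jl}$ by at most $CuP/(u+P)^3$. This error is proportional to the derivative of $P^2/(u+P)^2$. Equation (8) thus becomes

$$
D_\mu=\frac1N\sum_{j>l}\big[P^2-2P\vartheta(P)\big]_{jl}+W(c),\tag{21}
$$

$$
|W|\le CX,\qquad X=\frac1N\sum_{j>l}\Big[\frac{P^2}{(u+P)^2}\Big]_{jl}.\tag{22}
$$

The remainder $W$ is analytic in $c$ and real on the real axis.

We need two properties of $X$. First, it changes by a bounded factor when $u$ does, as the integrand $2uP/(u+P)^3$ shows. Second,

$$
X\ge\frac{4\pi^2u}{(u+6\pi)^3}\min\Big(\frac MN,1\Big).\tag{23}
$$

To prove Eq. (23), stop the path at $\tau M=\min(M,N)$, which can only decrease $X$. Then $P^0_{jl}\le P_{jl}\le6\pi$, so the integrand is at least $2uP^0_{jl}/(u+6\pi)^3$. Equation (9) gives the result.

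### D. Weak measurement at arbitrary repulsion

Fix $u>0$ and take a small disc about $c=u$. We have

$$
\partial_c\partial_P(P\vartheta)=-\frac{4c^2P}{(c^2+P^2)^2},
$$

whose $c$ derivative is $O(P/(1+P)^4)$. Cauchy's estimate applied to $W$ then gives $|\partial_c^2D_\mu|\le CX$ on a smaller disc.

The right-hand side of Eq. (14) is at least $\kappa_1X$, with $\kappa_1>0$ depending only on $u$. This holds pair by pair. If $P_{jl}(1)\le4\pi$, the derivatives of the two bracketed functions are comparable. Otherwise the bracket in Eq. (14) is bounded below, because $P^0_{jl}\le2\pi$, while the bracket in $X$ is at most one.

Taylor's formula now gives

$$
-\operatorname{Im}D_\mu(u-i\eta)\ge(\kappa_1\eta-C\eta^2)X .
$$

With Eq. (23), this proves the second inequality in Eq. (13) below an $N$-independent threshold.

The ratio $V_{jl}/P_{jl}$ is analytic in the disc and uniformly bounded by Eq. (20). At the center it is at least $\beta^2$ by Eq. (15). Hence $\operatorname{Re}V_{jl}\ge\beta^2P_{jl}/2$ on a disc of $N$-independent radius. Equations (8) and (9) give the first inequality in Eq. (13).

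### E. Arbitrary loss ratio at strong repulsion

Fix any $\Lambda>0$, and let $0<\eta\le\Lambda u$ with $u\ge8\pi$ sufficiently large. The disc of radius $u/2$ about each such $c$ lies in the wedge with $\Lambda'=2\Lambda+1$. Cauchy's estimate gives $|\partial_cW|\le CX/u$. Integrating from the real axis, we find $|\operatorname{Im}W|\le C\eta X/u$, where $C$ depends only on $\Lambda$.

By Eq. (10), the explicit term in Eq. (21) contributes $(2/N)\sum_{j>l}[h(P)]_{jl}$ to the decay rate, with

$$
h(P)=P\operatorname{artanh}\frac{2\eta P}{|c|^2+P^2}.
$$

For $P\le|c|$ the argument of artanh is increasing, so $h'(P)\ge\eta P/|c|^2$. For $P\ge|c|$ we have $h(P)\ge\eta$, whereas $h(P^0_{jl})\le\eta/4$ because $P^0_{jl}\le|c|/4$. In either case,

$$
[h(P)]_{jl}\ge\frac{\eta}{2(1+\Lambda^2)}\Big[\frac{P^2}{(u+P)^2}\Big]_{jl}.
$$

It follows that

$$
-\operatorname{Im}D_\mu\ge\eta\Big(\frac1{1+\Lambda^2}-\frac Cu\Big)X.
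$$

Equation (20) also gives $\operatorname{Re}V_{jl}\ge(1-C/u)P_{jl}$. Thus Eq. (13) holds for all $\eta\le\Lambda u$ once $u$ exceeds some $u_0(\Lambda)$. Since $\Lambda$ is arbitrary, $\eta_*$ can be chosen so that $\eta_*(u)/u\to\infty$.

### F. Post-selected dynamics

By completeness, Eq. (13) covers every eigenstate. The ground-state branch has the lowest real energy, and only its boosts live as long. Every state with $\mu\ne0$ has $M\ge1/2$.

Expand an initial state in the Riesz basis and suppose that its $\mu=0$ component is nonzero. The norm of the remainder, relative to that component, then decays as $O(e^{-\kappa\eta t/2N})$, with a prefactor that may depend on $N$ and on the state. In the zero-momentum sector the normalized state converges, up to a phase, to the ground state.

Equation (13) also shows that an excess decay rate of $O(1/N)$ forces $M$ to stay bounded. We now show that the states with bounded $M$ are the TLL phonons.

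## V. Influence on the critical behavior

### A. Strong measurement

We first construct these states in $\mathcal R_2$, which includes purely inelastic interactions. Write $c=|c|e^{-i\alpha}$ with $0\le\alpha\le\pi/2$. For bounded $M$ and large $N$, we have $P_{N1}\le7<|c|$. Consider spacings $d_n=k_{n+1,n}$ in the compact convex set

$$
|d_n|\le P_{n+1,n},\qquad -\alpha\le\arg d_n\le0 .\tag{24}
$$

For $k$ on a segment $[k_n,k_{n+1}]$, one of $x=\pm(k-k_l)/c$ satisfies $|x|<1$ and $0\le\arg x\le\alpha$. Then $0\le\arg(1+x^2)\le\arg x$, with the second inequality strict when $\arg x>0$. Since $\vartheta'=2/[c(1+x^2)]$,

$$
0\le\arg\vartheta'(k-k_l)\le\alpha,\tag{25}
$$

and the first inequality is strict when $\alpha>0$.

Let $\bar\xi_n$ be the mean of $\xi$ over the segment. It satisfies $\operatorname{Re}\bar\xi_n\ge1$ and $0\le\arg\bar\xi_n\le\alpha$. The map $d_n\mapsto P_{n+1,n}/\bar\xi_n$ therefore preserves the set (24), and Brouwer's theorem gives a fixed point.

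With $\sum_jk_j=\sum_jP_j$, this fixed point solves Eq. (2). Equation (25) makes Eqs. (5) and (6) applicable. The solution is thus unique in this set and is the analytic continuation of the solution at real coupling.

### B. Thermodynamic limit and phonon spectrum

Let $c\in\mathcal R_1\cup\mathcal R_2$ and keep $M$ bounded. Regard $k_j$, $P_j$, and $V_j$ as step functions of $y\in[-\frac12,\frac12]$ with steps of width $1/N$. Equation (2) becomes

$$
k(y)+\int\vartheta\big(k(y)-k(y')\big)\,dy'=P(y),\qquad P(y)=2\pi y+O(1/N).
$$

The proof of Eq. (6) applies in $L^2(dy)$ to solutions with different $N$, because the strip and the sector are convex. The solutions therefore converge in $L^2$ to an odd function $k(y)$ that is independent of $\mu$ and $\tau$. The bound $|k_{jl}|\le|P_{jl}|$ makes the convergence uniform.

The operators $G$ then converge in norm, and $\|G^{-1}\|\le1$, so $V$ converges in $L^2$. The equation $GV=k$ reads

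$$
\xi(k(y))\,V(y)=\zeta(k(y)),\qquad
\zeta(k)=k+\int\vartheta'\big(k-k(y')\big)V(y')\,dy' .
$$

Since $\operatorname{Re}\xi\ge1$ on the roots, $V$ also converges uniformly.

In the limit, $\xi\,dk=2\pi\,dy$. Put $Q=k(\frac12)$. All integrands are analytic on the convex hull of the root curve, so we may straighten the contour. This gives Lieb's equations with complex $c$ and $Q$:

$$
\xi(k)-\frac1\pi\int_{-Q}^{Q}\frac{c\,\xi(k')\,dk'}{c^2+(k-k')^2}=1,\qquad
\int_{-Q}^Q\xi(k)\,dk=2\pi.\tag{26}
$$

The limit is the branch continued from real coupling, since bounded limits of analytic functions are analytic. The odd function $\zeta$ obeys the first equation with right-hand side $k$.

We use the standard relation between these two functions [14]. Let $\hat{\mathcal K}$ be the integral operator in Eq. (26). Differentiation gives

$$
(1-\hat{\mathcal K})\zeta'=1-\frac{\zeta(Q)}{2\pi}\big[\vartheta'(k-Q)+\vartheta'(k+Q)\big].
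$$

Integrating against $\xi$ yields $2\zeta(Q)=2\pi-2\zeta(Q)[\xi(Q)-1]$, or $\zeta(Q)\xi(Q)=\pi$. Hence

$$
V(\pm\tfrac12)=\pm\frac\pi K,\qquad K\equiv\xi(Q)^2.\tag{27}
$$

Equation (8) can be written as $D_\mu=(4\pi/N)\sum_n\mu_n\int_0^1S_nV\,d\tau$. For bounded $M$, only indices $n$ within a bounded distance of $0$ or $N$ contribute. For those, $S_nV=(\pi/K)\min(n,N-n)+o(1)$.

Let $J$ be the integer shift of the central quantum numbers, held fixed, so that $\sum_jP_j=2\pi J+O(1/N)$. Equation (4) then gives

$$
E_I-E_g=\frac{2\pi}L\Big[v_JJ^2+v\sum_{1\le q<N/2}q\,(\mu_q+\mu_{N-q})\Big]+o(1/L),\tag{28}
$$

with $v_J=2\pi$ and $v=2\pi/K$.

The integers $\mu_q$ and $\mu_{N-q}$ are the occupation numbers of left- and right-moving phonons. Equation (28), including its multiplicities, is the fixed-$N$ spectrum of

$$
\hat H_{\rm TLL}=\frac1{2\pi}\int dx\,\big[v_J(\partial_x\hat\theta)^2+v_N(\partial_x\hat\phi)^2\big],\qquad
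v_N=\frac{2\pi}{K^2}.\tag{29}
$$

This is the Hamiltonian postulated in Ref. [1], now with its exact stiffness. Results 2 and 3 follow.

### C. Stability and critical exponents

Reference [1] assumes that $\delta_\gamma=-\arg v_N=2\arg K$ lies in $[0,\pi/2)$. We can now derive this condition.

In the range of Eq. (13), a one-phonon state gives $\operatorname{Re}v>0$ and $\operatorname{Im}v<0$. Thus $0<\arg K<\pi/2$.

In $\mathcal R_2$ with $\eta>0$, Eq. (25) gives $\operatorname{Re}\xi(Q)\ge1$ and $\operatorname{Im}\xi(Q)>0$. Using $|Q-k(y)|\le2\pi(\frac12-y)$, we also find

$$
|\xi(Q)-1|\le\int_0^1\frac{2|c|\,dt}{|c|^2-4\pi^2t^2}
=\frac1\pi\operatorname{artanh}\frac{2\pi}{|c|}<0.34<\tan\frac\pi8 .
$$

Therefore $0<\delta_\gamma<\pi/2$, however strong the measurement. For $u<8$ the same bound holds for $0<\eta\le\eta_*(u)$ by continuity, after reducing $\eta_*$ if necessary.

For the ground state of Eq. (29), Ref. [1] shows that the one-body correlation decays as $r^{-1/(2K_\theta)}$ and the oscillating density correlation as $r^{-2K_\phi}$. The exponents are $K_\theta=|K|\cos(\delta_\gamma/2)$ and $K_\phi=|K|/\cos(\delta_\gamma/2)$. Equation (27) expresses them without any expansion in the coupling:

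$$
K_\theta=\operatorname{Re}\,\xi(Q)^2,\qquad
\frac1{K_\phi}=\operatorname{Re}\,\xi(Q)^{-2}.\tag{30}
$$

Since $\operatorname{Re}\xi(Q)\ge1$, in both ranges just discussed they obey

$$
0<K_\theta<K_\phi,\qquad K_\theta K_\phi=|K|^2\ge1,\qquad K_\phi>1 .\tag{31}
$$

In the quantum Zeno limit, $\vartheta'=2/c+O(|c|^{-3})$ gives $K=1+4/c+4/c^2+O(|c|^{-3})$, the familiar strong-coupling form. For any fixed $u\ge0$ and $\eta\to\infty$,

$$
K_\theta=1+\frac{4(u-1)}{\eta^2}+O(\eta^{-3}),\qquad
K_\phi=1+\frac{4(u+3)}{\eta^2}+O(\eta^{-3}).\tag{32}
$$

The $1/c$ and $1/c^2$ terms contribute at the same order here, so the first-order stiffness used in Ref. [1] does not fix these coefficients. For $u<1$, strong measurement pushes $K_\theta$ below the Tonks-Girardeau value of one, which no repulsive contact interaction can do. The density exponent $K_\phi$ stays above one.

## VI. Experimental parameters

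For metastable $^{174}$Yb, Ref. [1] quotes $a_i=2.8$ nm and $a_r=5.8$ nm. Then $\eta/u\simeq0.48<\sinh(1/2)$, so the gas lies in $\mathcal R_1$ whenever $u\ge1$. Completeness and Eqs. (26)–(28) therefore hold across the intermediate-coupling regime, where neither asymptotic formula of Ref. [1] applies.

The strong-coupling example of Ref. [1], $u=10$, lies in $\mathcal R_2$ for every measurement strength. The molecular experiment of Ref. [15] reached $|c|=11$ [6], above the threshold $|c|=8$.

## VII. Conclusions

We have derived the spectrum of the non-Hermitian TLL from the Lieb-Liniger gas with two-body loss. At every repulsion, and over a range of measurement strengths that does not shrink with system size, the ground state and its boosts outlive all other eigenstates. The next slowest states are phonons. We have also answered the completeness question of Ref. [6] in the region $\mathcal R_1$, and obtained the Luttinger parameter exactly in $\mathcal R_1\cup\mathcal R_2$.

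Three limitations remain. We have not evaluated $\eta_*(u)$ numerically. For $\eta>\eta_*(u)$, we have not excluded a longer-lived state outside the phonon family. Finally, our proofs concern the spectrum, the eigenbasis, and the parameter $K$. Identifying Eq. (30) with the decay of microscopic correlation functions still relies on bosonization.
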